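\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\h{\mathcal{H}}
\def\K{\mathcal{K}}
\def\Nb{\overline{\mathbb{N}}}
\def\ve{\varepsilon}
\def\ra{\rightsquigarrow}
\def\Z{0^{(\infty)}}
\def\noi{\noindent}
\newcommand{\PI}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title{Diagonals of self-adjoint operators and the kernel problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noi Let $a$ be a positive compact operator of infinite rank, with positive eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and a kernel of finite dimension $k$. We prove that $d_1\ge d_2\ge\cdots>0$ is a diagonal of $a$ if and only if $d$ is majorized by $\lambda$ and, for some summable sequence $\eta_j\ge0$ and all large $n$,
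\[ \sum_{i\le n+k}d_i\le\sum_{i\le n}\lambda_i+\sum_{j>n}\eta_j\lambda_j . \]
This solves the kernel problem, the case of the Schur--Horn theorem for positive compact operators left open by Kaftal--Weiss and Loreaux--Weiss. We also solve the corresponding problem at the extreme points of the essential spectrum of a non-compact operator. This yields an exact description of the diagonals of all bounded self-adjoint operators. As an application, the diagonals of $a$ form a convex set.
\end{abstract}

\section{Introduction}

Let $\h$ be a separable complex Hilbert space. Mutually orthogonal projections $p_i$ on $\h$ define a \emph{pinching operator} $P(x)=\sum_ip_ixp_i$. If the $p_i$ are the rank one projections given by an orthonormal basis, then $P$ extracts the diagonal. We are concerned with the image under this pinching of the unitary orbit of a bounded self-adjoint operator $a$. Its elements are the sequences
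\[ d_n=\PI{a\xi_n}{\xi_n},\qquad (\xi_n)\text{ an orthonormal basis of }\h, \]
which are called the \emph{diagonals} of $a$.

For matrices, the Schur--Horn theorem says that the diagonals are the vectors majorized by the eigenvalues (see \cite{MO}). In infinite dimensions, Kadison \cite{K} found the diagonals of projections. Kaftal and Weiss \cite{KW} treated positive compact operators which are injective or have finite rank. Loreaux and Weiss \cite{LW} treated those with an infinite dimensional kernel. Bownik and Jasper \cite{BJ1,BJ2} then described the diagonals of self-adjoint operators up to the multiplicities of the eigenvalues at the extreme points of the essential spectrum. They call the remaining question the \emph{kernel problem}.

In its basic form, $a$ is positive and compact, with positive eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and $0<k=\dim\ker a<\infty$. Let $d_1\ge d_2\ge\cdots>0$ be majorized by $\lambda$, with $\sum d_n=\sum\lambda_n\le\infty$, and put
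\[ D_n=\sum_{i\le n+k}d_i-\sum_{i\le n}\lambda_i . \]
By \cite{LW}, for $d$ to be a diagonal it is sufficient that $D_n\le0$ for large $n$, and it is necessary that $\limsup D_n/\lambda_{n+1}\le0$. To our knowledge these are the best conditions available. We show that the exact condition lies strictly between them. It is
\begin{equation}\label{main}
D_n\le\sum_{j>n}\eta_j\lambda_j\quad\text{for all large $n$, for some }\eta_j\ge0\text{ with }\sum_j\eta_j<\infty .
\end{equation}

Our argument has a parallel in a dichotomy of Chiumiento and Di Iorio y Lucero \cite{CD}. They proved that the orbit of a pinching under left multiplications is a submanifold exactly when there are finitely many blocks and only one of them is infinite. In that case the off-diagonal blocks have bounded rank, so the uniform norm controls every ideal norm. In the other cases, many rotations by small angles separate these norms.

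Both halves of this dichotomy have analogues here. For necessity, we factor the diagonal through a pinching with a single infinite block. This changes $a$ by an operator of finite rank, and a perturbation determinant then detects the kernel. For sufficiency, we carry a kernel vector through infinitely many small rotations. It is not lost precisely because the angles are square summable, and not merely small.

Our ingredients have a history. The link between a point mass and a logarithmic integral goes back to Aronszajn and Donoghue \cite{AD}. Infinite chains of rotations are the method of \cite{KW,LW,BJ1}. From \cite{BJ1,BJ2} we take the excess $\sigma$, the decoupling argument, and the idea of working with any operator that has a given diagonal. The cases of Sections 5 and 6 in which multiplicities play no role are in substance due to Bownik and Jasper. We include proofs because we need them in a transitive form. The new part is the exact condition on multiplicities.

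Section 2 fixes notation, and Section 3 collects ways of passing from one diagonal to another. In Section 4 we solve the kernel problem for positive compact operators (Theorem \ref{kernel}). Section 5 gives the diagonals of all compact self-adjoint operators (Theorem \ref{compact}).

Section 6 deals with operators having at least two points in the essential spectrum. Four explicit conditions are always sufficient. They are also necessary, except in one situation where the matrix of $a$ is forced to split (Theorem \ref{general}). In that situation our description is by direct sums (Corollary \ref{all}). Section 7 contains the application to convexity.

\section{Preliminaries}

\noi\textbf{Lists and majorization.}
A \emph{list} is an at most countable bounded family of real numbers, whose order is irrelevant. Unions of lists keep multiplicities. For $k\in\Nb=\{0,1,\dots,\infty\}$, the list $0^{(k)}$ consists of $k$ zeros. A list is \emph{positive} if its terms are strictly positive, and \emph{null} if it is finite or tends to $0$. We identify a list with the diagonal operator it defines.

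For positive null lists $\lambda$ and $d$, put
\[ g(t)=g_{\lambda,d}(t)=\sum_j(\lambda_j-t)_+-\sum_n(d_n-t)_+\quad(t>0),\qquad \sigma=\liminf_{t\to0}g(t). \]
Arrange both lists in nonincreasing order, pad finite lists with zeros, and let $\delta_n=\sum_{i\le n}(\lambda_i-d_i)$. Then $g\le\delta_n$ on $[\lambda_{n+1},\lambda_n]$ and $g\ge\delta_n$ on $[d_{n+1},d_n]$. Hence $g\ge0$ if and only if all $\delta_n\ge0$, and in that case $\sigma=\liminf\delta_n$.

We call $\phi\in[0,\infty]$ \emph{admissible} for $(\lambda,d)$ if $g\ge0$ and $\phi\le\sigma$, with $\phi=\sigma$ whenever $d$ is summable. Thus $0$ is admissible exactly when all $\delta_n\ge0$ and $\sum d_n=\sum\lambda_n\le\infty$. This is what we mean by majorization.

\begin{remark}\label{slack}
Suppose that $g\ge0$ and $\sigma>0$. For small $\eta>0$, each of the following operations preserves $g\ge0$:
\begin{itemize}
\item[a)] deleting from $\lambda$ a sublist with sum $\eta$;
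\item[b)] lowering by $\eta$ one suitable term of $\lambda$, chosen independently of $\eta$;
\item[c)] replacing a sublist of $d$ with sum $\eta$ by the single term $\eta$.
\end{itemize}
The first two lower $\sigma$ by $\eta$, and the third leaves it unchanged. Indeed, a) and c) change $g$ by at most $\eta$, and only on $(0,\eta)$. For b), take $\lambda_r>0$ with $\inf_{n\ge r}\delta_n>0$; if $\lambda$ is finite, its last term will do.
\end{remark}

\noi\textbf{The condition on multiplicities.}
Let $b$ be self-adjoint and let $G:(0,t_0)\to[0,\infty]$. We define a set $\K(b,G)\subseteq\Nb$ as follows. If the spectrum of $b$ misses some interval $(0,\ve)$, then $k\in\K(b,G)$ means that $k=\lim_{t\to0}G(t)/t$. Otherwise it means that, for every integer $0\le j\le k$,
\begin{equation}\label{dini}
\int_0\ \sup_{0<s\le t}\big(js-G(s)\big)_+\,\frac{dt}{t^2}<\infty .
\end{equation}
Only convergence at $0$ is at issue. The supremum is nondecreasing in $t$, so (\ref{dini}) forces it to be $o(t)$. Therefore $\infty\in\K(b,G)$ if and only if $G(t)/t\to\infty$.

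Given $a$, a list $d$ and a function $G$ defined on both sides of $\gamma\in\mathbb{R}$, we will consider the condition
\begin{equation}\label{mult}
\dim\ker(a-\gamma)\in\#\{n:d_n=\gamma\}+\K\big(a-\gamma,G(\gamma+\cdot)\big)+\K\big(\gamma-a,G(\gamma-\cdot)\big).
\end{equation}

\noi\textbf{The defect of a basis.}
Let $a$ have diagonal $d$ in the basis $(\xi_n)$. Let $\nu_n$ be the spectral measure of $a$ at $\xi_n$, a probability measure with mean $d_n$. Put
\[ J_n(t)=\int(s-t)_+\,d\nu_n(s)-(d_n-t)_+=\int(t-s)_+\,d\nu_n(s)-(t-d_n)_+\ge0 . \]
We call $J=\sum_nJ_n$ the \emph{defect} of the basis. It is lower semicontinuous, and
\begin{equation}\label{traces}
\Tr(a-t)_+=J(t)+\sum_n(d_n-t)_+,\qquad \Tr(t-a)_+=J(t)+\sum_n(t-d_n)_+ .
\end{equation}

\begin{lemma}\label{defect}
Let $\gamma\in\mathbb{R}$.
\begin{itemize}
\item[i)] Suppose that $(a-\gamma)_+$ is compact, with positive eigenvalues $\lambda$. Then the positive terms of $d-\gamma$ form a null list $d'$, we have $J(\gamma+t)=g_{\lambda,d'}(t)$ for $t>0$, and $J(\gamma)$ is admissible for $(\lambda,d')$.
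\item[ii)] Suppose that $J(\gamma)=0$. Let $\h_+,\h_0,\h_-$ be the closed spans of the $\xi_n$ with $d_n>\gamma$, $d_n=\gamma$, $d_n<\gamma$. These spaces reduce $a$, and on them $a\ge\gamma$, $a=\gamma$, $a\le\gamma$ respectively. For $t>0$, the defect of $\pm(a-\gamma)|_{\h_\pm}$ is $J(\gamma\pm t)$.
\end{itemize}
\end{lemma}
\begin{proof}
Assertion i) follows from (\ref{traces}), lower semicontinuity and, when $d'$ is summable, monotone convergence.

If $J(\gamma)=0$, then $\nu_n$ is carried by $[\gamma,\infty)$ when $d_n\ge\gamma$, and by $(-\infty,\gamma]$ when $d_n\le\gamma$. So $\h_+$ lies between the spectral subspaces of $(\gamma,\infty)$ and $[\gamma,\infty)$, and similarly for $\h_-$. This gives ii).
\end{proof}

\noi\textbf{Three known theorems.}
Apart from finite majorization, we quote only the following results.
\begin{itemize}
\item \emph{Krein} (see \cite[Chapter 8]{Y}). Let $x,y\ge0$ be bounded, with $x-y$ of finite rank. There is an integrable function $\zeta$ with compact support in $[0,\infty)$, the \emph{spectral shift}, with the following properties. For smooth $f$, the operator $f(x)-f(y)$ is trace class with trace $\int f'\zeta$. For $r>0$,
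\[ \log\det\big((x+r)(y+r)^{-1}\big)=\int\frac{\zeta(s)}{s+r}\,ds . \]
If $x\ge y$, then $\zeta\ge0$.
\item \emph{Kadison} \cite{K} (see also \cite{A}). Let $(e_n)$ be a diagonal of a projection and $I$ a set of indices. If $\sum_{n\in I}(1-e_n)$ and $\sum_{n\notin I}e_n$ are finite, then their difference is an integer.
\item \emph{M\"uller--Tomilov} \cite{MT}. Let $W$ be the essential numerical range of a bounded self-adjoint operator $b$. If the $y_n$ are interior points of $W\subseteq\mathbb{R}$ and $\sum_n\operatorname{dist}(y_n,\mathbb{R}\setminus W)=\infty$, then $(y_n)$ is a diagonal of $b$.
\end{itemize}

\section{Passing from one diagonal to another}

We write $\lambda\ra d$ if \emph{every} bounded self-adjoint operator with diagonal $\lambda$ also has diagonal $d$. This relation is transitive and invariant under affine changes of variable. It is also compatible with countable unions: pinch by the corresponding coordinate projections, and change the basis inside each block.

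The \emph{value} of a unit vector $v$ will mean $\PI{av}{v}$. Let $v\perp f$ be unit vectors with values $c$ and $x$. Multiply $f$ by a phase so that $\operatorname{Re}\PI{av}{f}=0$. Then, for $t\in[0,1]$, the vectors
\begin{equation}\label{rot}
\sqrt{1-t}\,v+\sqrt t\,f,\qquad \sqrt{1-t}\,f-\sqrt t\,v
\end{equation}
have values $(1-t)c+tx$ and $tc+(1-t)x$. We call this a \emph{rotation}. Finite majorization is generated by such steps \cite{MO}. Hence $\lambda\ra d$ whenever $\lambda$ majorizes $d$ and the lists have the same finite length.

\begin{lemma}\label{chain}
Let $c_0>c_1>\cdots$ tend to $0$. Suppose that $x_n\le c_n$ and $y_n:=x_n+c_{n-1}-c_n\ge0$ for $n\ge1$. Then $\{c_0\}\cup(x_n)\ra(y_n)$.
\end{lemma}
\begin{proof}
Let $f_0,f_1,\dots$ be a basis with values $c_0,x_1,x_2,\dots$, and put $v_0=f_0$. Apply (\ref{rot}) to $v_{n-1},f_n$ with
\[ t_n=\frac{c_{n-1}-c_n}{c_{n-1}-x_n}\in(0,1]. \]
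We obtain $v_n$ and $\xi_n$ with values $c_n$ and $y_n$, and $\xi_1,\dots,\xi_n,v_n$ is an orthonormal basis of the span of $f_0,\dots,f_n$. Since $t_n\ge\frac12(1-c_n/c_{n-1})$ and $c_n\to0$, we have $\sum t_n=\infty$. Thus
\[ |\PI{f_m}{v_n}|^2\le\prod_{m<j\le n}(1-t_j)\longrightarrow0 \]
for each $m$, and $(\xi_n)$ is complete.
\end{proof}

In particular, if $\ve_0,\ve_1,\dots>0$ have sum $\eta<x$, then
\begin{equation}\label{zeros}
\{x\}\cup(-\ve_j)_{j\ge0}\ra\{x-\eta\}\cup\Z .
\end{equation}
To see this, rotate $(x,-\ve_0)$ into $(x-\eta,\eta-\ve_0)$ and use the lemma with $c_n=\sum_{j>n}\ve_j$.

\begin{lemma}\label{tight}
Let $d_1\ge d_2\ge\cdots>0$ tend to $0$, and let $(\lambda_n)$ be bounded and nonnegative, in any order. If $\delta_n=\sum_{i\le n}(\lambda_i-d_i)\ge0$ for all $n$ and $\liminf\delta_n=0$, then $\lambda\ra d$.
\end{lemma}
\begin{proof}
Finite majorization applies between consecutive zeros of $(\delta_n)_{n\ge0}$. So we may assume that $\delta_n>0$ for all $n\ge1$. Put $n_0=1$, and let $n_k$ be the first index after $n_{k-1}$ with $\delta_{n_k}<\delta_{n_{k-1}}$. Set
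\[ x_k=d_{n_k}+\delta_{n_k}-\delta_{n_{k-1}}=\lambda_{n_k}+\delta_{n_k-1}-\delta_{n_{k-1}}\in[0,d_{n_k}]. \]
On the block $n_{k-1}<n\le n_k$, the terms of $\lambda$ majorize those of $d$ with $d_{n_k}$ replaced by $x_k$. It remains to show that $\{\lambda_1\}\cup(x_k)_{k\ge1}\ra(d_{n_k})_{k\ge0}$. This is Lemma \ref{chain} with $c_k=d_{n_k}+\delta_{n_k}$, because $c_0=\lambda_1$ and $y_k=d_{n_{k-1}}$.
\end{proof}

A \emph{reservoir} is an infinite null list of nonnegative numbers. Any reservoir is a union of infinitely many reservoirs.

\begin{lemma}\label{res}
Let $\lambda,d$ be positive null lists and let $u$ be a reservoir.
\begin{itemize}
\item[i)] If $\lambda$ is finite and $0$ is admissible, then $\lambda\cup u\ra d\cup u$. In particular, in the presence of $u$ a positive term can be split into any positive list with the same sum.
\item[ii)] If $d$ is not summable, then $d\cup c\ra d$ for every positive null list $c$.
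\item[iii)] If $\phi$ is admissible, then $\lambda\cup u\ra d\cup c\cup u$ for some positive null list $c$ with sum $\phi$.
\end{itemize}
\end{lemma}
\begin{proof}
i) If $u$ has infinitely many positive terms, choose an infinite summable positive sublist $u'$ and apply Lemma \ref{tight} to $\lambda\cup u'$ and $d\cup u'$. Otherwise pad $\lambda$ with zeros from $u$, leaving infinitely many unused, and apply Lemma \ref{tight} or finite majorization.

ii) Dividing $d$ into nonsummable sublists, we reduce to a single term $c$. For each finite word $w$ in the positive integers choose a nonsummable sublist $E_w$ of $d$ and a reservoir $u_w\subseteq d$, all disjoint. Put $x_\emptyset=c$. Given $x_w$, choose greedily an infinite sublist $(x_{wj})_j$ of $E_w$ with sum $x_w$. By i), $\{x_w\}\cup u_w\ra(x_{wj})_j\cup u_w$. Taking the union over $w$ gives the claim.

iii) Order and pad the lists as in Section 2. Let $\rho_n=\inf_{m\ge n}\delta_m$ and $c_n=\rho_n-\rho_{n-1}$, so that $\sum c_n=\sigma$. If $c_n>0$, then $\rho_{n-1}=\delta_{n-1}$, and hence $c_n\le\lambda_n-d_n$. Use i) to split $\lambda_n$ into $\lambda_n-c_n$ and $c_n$, omitting zero terms.

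The partial sums of $\lambda_n-c_n-d_n$ are $\delta_n-\rho_n\ge0$, and their lower limit is $0$. If $\lambda$ and $d$ are infinite, then all $\lambda_n-c_n$ are positive, and Lemma \ref{tight} turns them into $d$. Otherwise only finitely many are nonzero, and i) does the same. This settles the case $\phi=\sigma$.

If $\phi<\sigma$, then $d$ is not summable. After splitting one term, $c$ has a sublist with sum $\phi$, and ii) removes the rest.
\end{proof}

We recover the theorem of Kaftal and Weiss in the form that we need.

\begin{proposition}\label{kw}
If $\lambda,d$ are infinite positive null lists and $0$ is admissible, then $\lambda\ra d$.
\end{proposition}
\begin{proof}
For $\sigma=0$ this is Lemma \ref{tight}. If $\sigma>0$, then $d$ is not summable. By Remark \ref{slack} there is a reservoir $u\subseteq\lambda$ such that $0$ is admissible for $(\lambda\setminus u,d)$. Lemma \ref{res} gives $\lambda\ra d\cup u\ra d$.
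\end{proof}

\section{The kernel problem}

\subsection{How large can the kernel be?}

The next result does not assume compactness, so it will also serve in Section 6.

\begin{proposition}\label{edge}
Let $b\ge0$ have no essential spectrum in $(0,t_0)$. Let $(\xi_n)$ be a basis in which all diagonal entries $d_n$ are positive, and whose defect $J$ is finite and continuous on $(0,t_0)$. Then $\dim\ker b\in\K(b,J)$.
\end{proposition}
\begin{proof}
Let $q$ be the projection onto $\ker b$. Suppose first that the spectrum misses some interval $(0,\ve)$. For $t<\ve$ we have $(t-b)_+=tq$, so
\[ \frac{J(t)}t=\sum_n\Big(\|q\xi_n\|^2-(1-d_n/t)_+\Big). \]
The summands are nonnegative and increase to $\|q\xi_n\|^2$ as $t\downarrow0$. Hence $J(t)/t\to\Tr q$.

We now prove (\ref{dini}) for an integer $1\le j\le\dim\ker b$. Since the vectors $q\xi_n$ are total in $\ker b$, there is a set $F$ of $j$ indices for which they are linearly independent. Let $p$ be the projection onto the span of $\{\xi_n:n\in F\}$. Then $pqp$ is invertible on the range of $p$.

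Consider the pinching of $b$ with the single block $1-p$, together with a companion operator:
\[ \tilde b=(1-p)b(1-p),\qquad \hat b=b^{1/2}(1-p)b^{1/2}\le b . \]
Both are positive and differ from $b$ by finite rank. For $m\ge1$ write $((1-p)b)^{m-1}(1-p)=b^{m-1}-R$, where $R$ has finite rank. Then
\[ b^m-\hat b^m=b^{1/2}Rb^{1/2},\qquad b^m-\tilde b^m=Rb+(b^{m-1}-R)bp . \]
As $p(b^{m-1}-R)=0$, both operators have trace $\Tr(Rb)$. So the spectral shifts of $(b,\hat b)$ and $(b,\tilde b)$ have the same moments. They are therefore the same function $\zeta$, and $\zeta\ge0$ because $b\ge\hat b$.

For $r>0$ we have $r(b+r)^{-1}\ge q$. Writing $\det_p$ for the determinant on the range of $p$, we get
\begin{align*}
\int\frac{\zeta(s)}{s+r}\,ds&=-\log\det\big(1-b^{1/2}pb^{1/2}(b+r)^{-1}\big)\\
&=-\log\det\nolimits_p\big(p\,r(b+r)^{-1}p\big)\le-\log\det\nolimits_p(pqp).
\end{align*}
Letting $r\downarrow0$ yields
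\begin{equation}\label{logint}
\int_0^\infty\frac{\zeta(s)}s\,ds<\infty .
\end{equation}

Take $t\in(0,t_0)$ smaller than $\min_{n\in F}d_n$ and outside the spectra of $b$ and $\tilde b$. Let $f(s)=(t-s)_+$. We may round off the corner of $f$ in an arbitrarily short interval without changing $f(b)$ or $f(\tilde b)$. Hence $f(b)-f(\tilde b)$ is trace class, with trace $-\int_0^t\zeta$.

For $n\notin F$, Jensen's inequality gives $\PI{f(\tilde b)\xi_n}{\xi_n}\ge f(d_n)$. For $n\in F$ we have $\PI{f(\tilde b)\xi_n}{\xi_n}=t$ and $f(d_n)=0$. Thus
\[ J(t)=\Tr\big(f(b)-f(\tilde b)\big)+\sum_n\Big(\PI{f(\tilde b)\xi_n}{\xi_n}-f(d_n)\Big)\ge jt-\int_0^t\zeta . \]
Both spectra are discrete in $(0,t_0)$, so by continuity this holds for all small $t$. Since $\zeta\ge0$, the supremum in (\ref{dini}) is at most $\int_0^t\zeta$. Now (\ref{dini}) follows from (\ref{logint}) and Fubini's theorem.
\end{proof}

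\subsection{When can the kernel be absorbed?}

In the next lemma the chain of rotations runs backwards, starting at infinity.

\begin{lemma}\label{back}
Let $(x_j)_{j\ge1}$ be a positive list, let $\ve_j\ge0$, and put $w_j=\sum_{i\ge j}\ve_i$. If $w_j\le x_j/2$ for all $j$ and $\sum\ve_j/x_j<\infty$, then
\[ \{0\}\cup(x_j)\ra\{w_1\}\cup(x_j-\ve_j). \]
\end{lemma}
\begin{proof}
Let $f,e_1,e_2,\dots$ be a basis with values $0,x_1,x_2,\dots$. The numbers $t_j=\ve_j/(x_j-w_{j+1})$ lie in $[0,1]$ and are summable. Fix $N$ and put $v_{N+1}=f$. For $j=N,\dots,1$ choose a phase $\omega_j$ with $\operatorname{Re}\PI{av_{j+1}}{\omega_je_j}=0$, and set
\[ v_j=\sqrt{1-t_j}\,v_{j+1}+\sqrt{t_j}\,\omega_je_j,\qquad \xi_j=\sqrt{1-t_j}\,\omega_je_j-\sqrt{t_j}\,v_{j+1}. \]
With $\pi_{j,i}=\prod_{j\le l<i}\sqrt{1-t_l}$, this gives
\[ v_j=\pi_{j,N+1}f+\sum_{i=j}^N\sqrt{t_i}\,\pi_{j,i}\,\omega_ie_i . \]
Let $N\to\infty$ along a subsequence on which every $\omega_j$ converges. Since $\sum t_i<\infty$, each $v_j$ and each $\xi_j$ converges in norm. The limits, denoted by the same letters, satisfy the same relations for all $j$. Moreover $v_j\to f$ as $j\to\infty$.

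The values $\alpha_j$ of $v_j$ satisfy $\alpha_j=(1-t_j)\alpha_{j+1}+t_jx_j$. The numbers $w_j$ satisfy the same recursion, and both sequences tend to $0$. Hence $\alpha_j=w_j$, and $\xi_j$ has value $x_j-\ve_j$.

Finally, $v_1,\xi_1,\dots,\xi_j$ is an orthonormal basis of the span of $e_1,\dots,e_j,v_{j+1}$. So the closed span of $v_1,\xi_1,\xi_2,\dots$ contains every $e_j$, and also $f=\lim v_j$.
\end{proof}

\begin{theorem}\label{kernel}
Let $\lambda,d$ be positive null lists and $k\in\Nb$. The following are equivalent:
\begin{itemize}
\item[i)] $d$ is a diagonal of the positive compact operator with positive eigenvalues $\lambda$ and kernel of dimension $k$.
\item[ii)] $0$ is admissible for $(\lambda,d)$, and $k\in\K(\lambda,g_{\lambda,d})$.
\item[iii)] $\lambda\cup0^{(k)}\ra d$.
\end{itemize}
If $\lambda$ is infinite and $k<\infty$, they are also equivalent to:
\begin{itemize}
\item[iv)] $0$ is admissible for $(\lambda,d)$, and (\ref{main}) holds.
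\end{itemize}
\end{theorem}
\begin{proof}
Clearly iii) implies i). For a positive operator $J(0)=0$, so i) implies ii) by Lemma \ref{defect} and Proposition \ref{edge}.

Assume from now on that $0$ is admissible. If one of the lists is finite, then
\[ g(t)=\sum_n\min(d_n,t)-\sum_j\min(\lambda_j,t). \]
For finite $\lambda$, ii) therefore says that $k=\#d-\#\lambda$, and iii) follows from Lemma \ref{tight} or finite majorization. For infinite $\lambda$, the formula shows that $d$ is infinite too. We continue with this case. By Proposition \ref{kw}, to prove iii) it suffices to pass from $\lambda\cup0^{(k)}$ to a positive null list which still majorizes $d$. There is nothing to do if $k=0$.

Suppose that ii) holds with $k=\infty$. Then $g(t)/t\to\infty$. Choose terms $x_1>x_2>\cdots$ of $\lambda$ such that $g(t)\ge jt$ for $t\le x_j$, and rotate each pair $(x_j,0)$ into $(x_j/2,x_j/2)$. The total sum is unchanged, and $g(t)$ decreases by at most $t\,\#\{j:x_j>t\}\le g(t)$. This gives iii).

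Now let $1\le k<\infty$. We show that ii) implies iv). Put
\[ m(t)=\sup_{s\le t}(ks-g(s))_+,\qquad \ve_j=m(\lambda_j)-m(\lambda_{j+1}). \]
At $t=\lambda_{n+1}$ we have
\[ g(t)\le\sum_{i\le n}(\lambda_i-t)-\sum_{i\le n+k}(d_i-t)=kt-D_n . \]
Hence $D_n\le m(\lambda_{n+1})=\sum_{j>n}\ve_j$. Summation by parts gives
\[ \sum_j\frac{\ve_j}{\lambda_j}\le\frac{m(\lambda_1)}{\lambda_1}+\sum_{j\ge2}m(\lambda_j)\Big(\frac1{\lambda_j}-\frac1{\lambda_{j-1}}\Big)\le\frac{m(\lambda_1)}{\lambda_1}+\int_0^{\lambda_1}\frac{m(t)}{t^2}\,dt<\infty . \]
So (\ref{main}) holds with $\eta_j=\ve_j/\lambda_j$.

It remains to show that iv) implies iii). We may assume that all $\eta_j>0$; put $\ve_j=\eta_j\lambda_j$. Choose $N>k$ such that (\ref{main}) holds for $n\ge N-k$ and $\sum_{j>N-k}\eta_j\le1/4$. Then
\begin{equation}\label{tail}
\sum_{j>n}\ve_j\le\lambda_{n+1}/4\qquad(n\ge N-k).
\end{equation}
Thus we can apply Lemma \ref{back} $k$ times to the terms with $j>N$, lowering the $j$th term by $\ve_j/k$ each time. With $w=\sum_{j>N}\ve_j$, we arrive at the positive list formed by $k$ copies of $w/k$ and the sequence
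\[ \mu=(\lambda_1,\dots,\lambda_N,\ \lambda_{N+1}-\ve_{N+1},\ \lambda_{N+2}-\ve_{N+2},\dots). \]
Its total sum is that of $\lambda$. For each $n$ we must find $n$ terms of this list whose sum is at least $\sum_{i\le n}d_i$.

For $n\le N$, take the first $n$ terms of $\mu$. For $n\ge N+k$, take the copies of $w/k$ and the first $n-k$ terms of $\mu$. Their sum is $\sum_{i\le n-k}\lambda_i+\sum_{j>n-k}\ve_j$, which suffices by (\ref{main}). For $N<n<N+k$, (\ref{tail}) and (\ref{main}) give
\[ \sum_{i\le n}\mu_i\ge\sum_{i\le n}\lambda_i-w\ge\sum_{i\le n-k}\lambda_i+\tfrac34\lambda_{n-k+1}\ge\sum_{i\le n}d_i .\qedhere \]
\end{proof}

A basis vector with value $0$ lies in the kernel of a positive operator. So the theorem also covers sequences with zeros, each zero using one dimension of the kernel.

\begin{example}
Let $\lambda_n=2^{-n}$, $k=1$ and $0<\theta_n\le1/2$. Let $d$ consist of the numbers $(1-\theta_n)\lambda_n$ and the extra term $w=\sum\theta_n\lambda_n$. The intervals $((1-\theta_n)\lambda_n,\lambda_n)$ are disjoint. If $E$ is their union, then
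\[ g(t)=\min(w,t)-|E\cap(0,t)|\ge0 . \]
Hence (\ref{dini}) with $j=1$ says that $\int_Eds/s<\infty$. So $d$ is a diagonal of $\lambda\cup\{0\}$ if and only if $\sum\theta_n<\infty$.

On the other hand, $D_n=\sum_{j>n}\theta_j\lambda_j$ for large $n$. The sufficient condition of \cite{LW} thus never holds here, while their necessary condition holds whenever $\theta_n\to0$. The choice $\theta_n=1/(n+1)$ shows that the latter is not sufficient.
\end{example}

\section{Compact self-adjoint operators}

For a list $\lambda$, let $\lambda^\pm$ be the list of positive terms of $\pm\lambda$. Given null lists $\lambda$ and $d$, put $G(\pm t)=g_{\lambda^\pm,d^\pm}(t)$ for $t>0$.

\begin{theorem}\label{compact}
Let $a$ be a compact self-adjoint operator on an infinite dimensional space, with eigenvalue list $\lambda$, zeros included. For an infinite null list $d$, the following are equivalent:
\begin{itemize}
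\item[i)] $d$ is a diagonal of $a$.
\item[ii)] Some $\phi\in[0,\infty]$ is admissible for both $(\lambda^+,d^+)$ and $(\lambda^-,d^-)$, and either $\phi>0$ or (\ref{mult}) holds at $\gamma=0$.
\item[iii)] $\lambda\ra d$.
\end{itemize}
\end{theorem}
\begin{proof}
Again iii) implies i). To deduce ii) from i), take $\phi=J(0)$ and apply Lemma \ref{defect} to $a$ and $-a$. If $\phi=0$, apply Proposition \ref{edge} on $\h_+$ and on $\h_-$.

Assume ii). If $\phi=0$, divide the zeros of $\lambda$ according to (\ref{mult}) and use Theorem \ref{kernel} on each side. So let $\phi>0$. We first prove that
\begin{equation}\label{withzeros}
\lambda\ra d^+\cup(-d^-)\cup\Z .
\end{equation}

We may assume that $\lambda$ has infinitely many zeros. Otherwise one of $\lambda^\pm$ is infinite, say $\lambda^-$. Apply (\ref{zeros}) to the term of $\lambda^+$ given by Remark \ref{slack} b) and to infinitely many negative terms with small sum $-\eta$. This creates infinitely many zeros, and $\phi-\eta>0$ is admissible on both sides for the new list.

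Use the zeros as reservoirs. By Lemma \ref{res} iii),
\[ \lambda\ra d^+\cup(-d^-)\cup c\cup(-c')\cup\Z, \]
where $c,c'$ are positive lists with sum $\phi$. Regard them as the lengths in two partitions of $[0,\phi)$ into intervals. By Lemma \ref{res} i), we can split both into the lengths of the common refinement. Rotating each pair $(x,-x)$ into $(0,0)$ gives (\ref{withzeros}).

If $d$ has infinitely many zeros, we are done. Otherwise we may suppose that $d^+$ is infinite. Replace an infinite sublist $y$ of $d^+$ with small sum $\eta$ by the term $\eta$. By Remark \ref{slack} c), $\phi$ remains admissible. Hence (\ref{withzeros}), whose proof did not require $d$ to be infinite, holds for the modified list. Keep as many zeros as $d$ has, and apply $\{\eta\}\cup\Z\ra y$ (Lemma \ref{tight}) to the others.
\end{proof}

\section{Non-compact operators}

Operators with one point in the essential spectrum are covered by Theorem \ref{compact}. After an affine change, we may therefore assume that the essential spectrum of $a$ has minimum $0$ and maximum $1$. We call these points the \emph{ends}.

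Let $d$ be an infinite list. Let $\lambda^0$ and $d^0$ be the distances to $0$ of the negative eigenvalues of $a$ and of the negative terms of $d$. Let $\lambda^1$ and $d^1$ be the distances to $1$ of those greater than $1$. Assume that $d^0$ and $d^1$ are null, as they are for every diagonal. Write $g_\gamma,\sigma_\gamma$ for the data of $(\lambda^\gamma,d^\gamma)$.

For $0<t<1$ define the tent function $\psi_t(s)=\big(\min\{s(1-t),\,t(1-s)\}\big)_+$. It satisfies $\psi_t\le2\psi_{1/2}$ and
\begin{equation}\label{tent}
(s-t)_++\psi_t(s)=(1-t)s_++t(s-1)_+ .
\end{equation}
Given $\phi_0,\phi_1\in[0,\infty]$, put $S=\phi_0+\phi_1+\sum_n\psi_{1/2}(d_n)$. Define $G$ outside $(0,1)$ by $G(\gamma)=\phi_\gamma$ at the ends and
\[ G(-t)=g_0(t),\qquad G(1+t)=g_1(t)\qquad(t>0). \]
On $(0,1)$, let $G=\infty$ if $S=\infty$, and otherwise let
\[ G(t)=(1-t)\phi_0+t\phi_1+\sum_n\psi_t(d_n)-\Tr\psi_t(a). \]
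We say that $(a,d)$ is \emph{compatible} if $\phi_0,\phi_1$ can be chosen so that:
\begin{itemize}
\item[C1)] $\phi_\gamma$ is admissible for $(\lambda^\gamma,d^\gamma)$, for $\gamma=0,1$.
\item[C2)] $\phi_0+\sum_n(d_n)_+=\infty$ and $\phi_1+\sum_n(1-d_n)_+=\infty$.
\item[C3)] If $S<\infty$, then on $(0,1)$ the function $G$ is nonnegative and has integer slopes.
\item[C4)] Condition (\ref{mult}) holds at each end $\gamma$ with $\phi_\gamma=0$.
\end{itemize}

To explain C3), suppose that $S<\infty$ and $G\ge0$. Then $\Tr\psi_t(a)<\infty$, so $a$ is diagonalizable and its eigenvalue list $\lambda$ accumulates only at the ends. So does $d$. The function $G$ is continuous on $[0,1]$ and piecewise linear inside. Its slope jumps by $+1$ at each term of $\lambda$ and by $-1$ at each term of $d$.

\subsection{When is $d$ a diagonal? The case $S<\infty$}

\begin{proposition}\label{finiteS}
If $(a,d)$ is compatible with $S<\infty$, then $d$ is a diagonal of $a$.
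\end{proposition}
\begin{proof}
We show that $\lambda\ra d$. By C2) and $S<\infty$, the list $d$ has infinitely many terms near each end.

Suppose first that $G(\tau)=0$ for some $\tau\in(0,1)$. The slopes of $G$ to the left and right of $\tau$ are integers $-l\le0$ and $r\ge0$. The number $\tau$ occurs $l+r$ more times in $\lambda$ than in $d$. Cancel the common copies. Let $\lambda^L$ consist of the terms of $\lambda$ below $\tau$ and $l$ copies of $\tau$, and let $d^L$ consist of the terms of $d$ below $\tau$.

These are infinite null lists. The function $g$ of their positive parts equals $G$ on $(0,\tau]$, since the two have the same jumps of slope and the same value and left slope at $\tau$. Its limit at $0$ is $\phi_0$. Hence Theorem \ref{compact} applies with $\phi=\phi_0$ and gives $\lambda^L\ra d^L$. The remaining terms are treated in the same way after the change $s\mapsto1-s$.

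Now suppose that $G>0$ on $(0,1)$. We will create a zero by finitely many rotations. There are a term $x$ of $\lambda$ with $|x|\le1/4$ and an $\ve\in(0,1/4)$ such that
\[ G(t)\ge(t-x)_+\qquad\text{for all }t\le\ve . \]
They are chosen as follows.
\begin{itemize}
\item If $\phi_0>0$, then $G$ is bounded away from zero near $0$. Take any term $x$ close enough to $0$, with $|x|<\phi_0$.
\item If $\phi_0=0$ and positive terms of $\lambda$ accumulate at $0$, take $0<\ve<x$.
\item Otherwise $G$ is concave near $0$ on the right, with $G(0)=0$. Its slopes there are positive integers, so $G(t)\ge t$ for small $t>0$. By C4), $\lambda$ contains a zero, and we take $x=0$.
\end{itemize}
Choose a term $y$ near $1$ symmetrically, decreasing $\ve$ if necessary.

For $0<h\le(y-x)/2$, rotate $(x,y)$ into $(x+h,y-h)$, and put
\[ T_h(t)=\min\{(t-x)_+,\,h,\,(y-t)_+\}. \]
If we replace $\phi_\gamma$ by $\phi_\gamma-T_h(\gamma)$, then (\ref{tent}) shows that $G$ becomes $G-T_h$ on the whole line. Take the largest $h$ for which $T_h\le G$ on $[\ve,1-\ve]$. Then $G-T_h\ge0$ everywhere, and C1)--C3) persist.

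Condition C4) also persists. At the end $0$, in the first case $\phi_0$ stays positive, and in the second nothing changes near $0$. In the third, both the number of zeros of $\lambda$ and $\lim_{t\downarrow0}G(t)/t$ drop by one. The end $1$ is symmetric.

Either $G-T_h$ has a zero in $(0,1)$, or $h=(y-x)/2$ and $G(1/2)$ has dropped by at least $1/4$. After finitely many repetitions we reach the first part of the proof.
\end{proof}

\subsection{When is $d$ a diagonal? The case $S=\infty$}

Call a list \emph{ample} if it has infinitely many terms in every neighborhood of each end. The essential numerical range of an operator with an ample diagonal contains $[0,1]$. So the theorem of M\"uller and Tomilov gives
\begin{equation}\label{mt}
X\ra y\quad\text{if $X$ is ample, $y\subseteq(0,1)$ and }\sum_n\psi_{1/2}(y_n)=\infty .
\end{equation}

\begin{proposition}\label{infiniteS}
If $(a,d)$ is compatible with $S=\infty$, then $d$ is a diagonal of $a$.
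\end{proposition}
\begin{proof}
Partition $(0,1)$ into relatively compact intervals accumulating only at the ends. Take bases of their spectral subspaces, and eigenvectors for the rest of the spectrum. Let $\lambda$ be the resulting diagonal. We first prepare each end $\gamma$.

If $\phi_\gamma=0$, divide the terms equal to $\gamma$ according to (\ref{mult}). Theorem \ref{kernel} then produces all terms of $d$ lying at or beyond $\gamma$. Infinitely many unused terms remain near $\gamma$. Indeed, either the spectrum in $(0,1)$ accumulates at $\gamma$, or the set $\K$ for the inner side is $\{\infty\}$.

If $\phi_\gamma>0$, we reserve the terms of $\lambda$ beyond $\gamma$. When there are infinitely many, we leave out of the reserve an infinite sublist whose distances to $\gamma$ have a small sum. By Remark \ref{slack}, the reserved terms still satisfy $g_\gamma\ge0$ and $\sigma_\gamma>0$, with $\sigma_\gamma=\infty$ if $\phi_\gamma=\infty$.

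The list $X$ of terms that are neither used nor reserved is ample.

We claim that, at an end with $\phi_\gamma>0$, the reserved terms and $X$ can produce the terms of $d$ at or beyond $\gamma$, leaving a new ample list. Say $\gamma=0$. We first arrange that $X$ contains infinitely many zeros. If negative terms of $X$ accumulate at $0$, apply (\ref{zeros}) to some of them and to one term of $X$ near $1$. If positive terms accumulate at $0$, apply (\ref{zeros}) with signs reversed to some of them and to the reserved term given by Remark \ref{slack} b). If neither happens, the zeros are already there.

Now use the zeros as a reservoir in Lemma \ref{res} iii), taking for $\phi$ the current value of $\sigma_0$. This produces the negative terms of $d$. Give $d$ its zeros, keep infinitely many, and add the leftover list $-c$ to $X$. The claim follows.

If $\sum\psi_{1/2}(d_n)=\infty$, apply the claim at each end with $\phi_\gamma>0$ and finish with (\ref{mt}).

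Otherwise some $\phi_\gamma$ is infinite. We can choose this end so that $d$ has infinitely many terms near it. For instance, if $\phi_0=\infty$ and only finitely many $d_n$ are below $1/2$, then C2) gives $\phi_1=\infty$. So assume that $\phi_0=\infty$ and that infinitely many $d_n$ are below $1/2$.

Apply the claim at the end $1$ if $\phi_1>0$. Use (\ref{mt}) to turn $X$ into the terms of $d$ in $(0,1)$ together with the list $e=(1/n)_{n\ge3}$. Finally, consider the list formed by the terms reserved at $0$, the terms of $d$ in $(0,1/2)$, and $e$. By Theorem \ref{compact} with $\phi=\infty$, it can be turned into the list of all terms of $d$ below $1/2$.
\end{proof}

\subsection{The characterization}

Call an end $\gamma$ \emph{exceptional} if $\dim\ker(a-\gamma)<\infty$, the spectrum of $a$ in $(0,1)$ does not accumulate at $\gamma$, and $\sigma_\gamma=0$. There are no exceptional ends when $0\le a\le1$. A matrix is \emph{irreducible} if no nontrivial coordinate subspace reduces it.

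\begin{theorem}\label{general}
Let $a$ and $d$ be as above, and consider the assertions:
\begin{itemize}
\item[i)] $d$ is a diagonal of $a$.
\item[ii)] $(a,d)$ is compatible.
\end{itemize}
Then ii) implies i). The converse holds if no end is exceptional. It also holds if $a$ has an irreducible matrix with diagonal $d$.
\end{theorem}
\begin{proof}
Propositions \ref{finiteS} and \ref{infiniteS} give the first implication. Conversely, let $J$ be the defect of a basis with diagonal $d$, and put $\phi_\gamma=J(\gamma)$. Lemma \ref{defect} gives C1) and shows that $G=J$ outside $(0,1)$. Since $\Tr a_+=\Tr(1-a)_+=\infty$, (\ref{traces}) gives C2). From (\ref{tent}) we get
\[ J(t)+\Tr\psi_t(a)=(1-t)\phi_0+t\phi_1+\sum_n\psi_t(d_n)\qquad(0<t<1). \]

Suppose that $S<\infty$. Then $G=J\ge0$. Let $t\in(0,1)$ be neither an eigenvalue nor a term of $d$. We have
\[ J(t)=\sum_{d_n>t}\int(t-s)_+\,d\nu_n(s)+\sum_{d_n<t}\int(s-t)_+\,d\nu_n(s). \]
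So the slope of $J$ at $t$ is
\[ \sum_{d_n>t}\nu_n\big((-\infty,t)\big)-\sum_{d_n<t}\nu_n\big((t,\infty)\big). \]
Both sums are finite, because $J(t)<\infty$ and $t$ is at positive distance from the spectrum. By Kadison's theorem for the spectral projection of $(t,\infty)$, the slope is an integer. This proves C3). Condition C4) follows from Lemma \ref{defect} ii) and Proposition \ref{edge}.

Suppose that $S=\infty$, and let $\gamma$ be an end with $\phi_\gamma=0$. Lemma \ref{defect} ii) divides $\ker(a-\gamma)$ into three parts, and Proposition \ref{edge} applies to the outer one. If the spectrum in $(0,1)$ accumulates at $\gamma$, then the inner set in (\ref{mult}) is $\Nb$, so (\ref{mult}) holds. It also holds if $\dim\ker(a-\gamma)=\infty$, since the inner set contains $\infty$.

In the remaining case, eigenvalues beyond $\gamma$ accumulate at $\gamma$. Then $\h_+$ and $\h_-$ are both nonzero, so the matrix is reducible. If $\gamma$ is not exceptional, we replace $\phi_\gamma$ by $\sigma_\gamma>0$. This preserves C1), C2) and $S=\infty$, and C4) no longer asks anything at $\gamma$.
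\end{proof}

At an exceptional end, every basis with diagonal $d$ has $J(\gamma)=0$. The part beyond $\gamma$ splits off and is governed by Theorem \ref{kernel}. The same may then happen to the remaining operator, possibly infinitely often. The following statement covers this too.

\begin{corollary}\label{all}
Let $a$ be any bounded self-adjoint operator on $\h$. A list $d$ is a diagonal of $a$ if and only if there are decompositions $a=\bigoplus_ia_i$ and $d=\bigcup_id^{(i)}$ such that each pair $(a_i,d^{(i)})$, after an affine change, is of one of these types:
\begin{itemize}
\item[i)] a matrix and a vector majorized by its eigenvalues;
\item[ii)] a pair satisfying condition ii) of Theorem \ref{compact};
\item[iii)] a compatible pair.
\end{itemize}
\end{corollary}
\begin{proof}
Sufficiency is clear. Given a basis with diagonal $d$, join two indices $m,n$ when $\PI{a\xi_m}{\xi_n}\ne0$. The connected components of this graph decompose $a$ into irreducible matrices. Apply the Schur--Horn theorem, Theorem \ref{compact} or Theorem \ref{general} to each of them.
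\end{proof}

\section{Application to the convexity of the set of diagonals}

The diagonals of a positive compact operator are known to form a convex set when the kernel is trivial or infinite dimensional \cite{KW,LW}. The integral form of our criterion gives the intermediate case.

\begin{theorem}
Let $a$ be a positive compact operator of infinite rank with $k=\dim\ker a<\infty$. Then the diagonals of $a$ form a convex subset of $c_0$.
\end{theorem}
\begin{proof}
Let $\lambda$ be the positive eigenvalues of $a$. For a nonnegative null sequence $d$ with $z\le k$ zeros, put $g_d=g_{\lambda,d^+}$ and $h_d(t)=(k-z)t-g_d(t)$. By Theorem \ref{kernel}, the diagonals are exactly those $d$ for which
\[ g_d\ge0,\qquad \sum_nd_n=\sum_j\lambda_j,\qquad \int_0\sup_{s\le t}h_d(s)_+\,\frac{dt}{t^2}<\infty . \]

Let $d,d'$ be diagonals and let $d''=\theta d+(1-\theta)d'$ with $0<\theta<1$. Then $d''$ has at most $k$ zeros and satisfies the first two conditions. Put $F_t(s)=(s-t)_+$ for $s>0$ and $F_t(0)=-t$, so that
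\[ h_d(t)=kt-\sum_j(\lambda_j-t)_++\sum_nF_t(d_n). \]
The inequality $F_t(d''_n)\le\theta F_t(d_n)+(1-\theta)F_t(d'_n)$ holds when $d_n$ and $d'_n$ are both positive or both zero. For each of the finitely many other indices it is an equality as soon as $t\le d''_n$. Hence $h_{d''}\le\theta h_d+(1-\theta)h_{d'}$ near $0$, and $d''$ satisfies the third condition as well.
\end{proof}

\end{document}
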